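\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\nt}{\textup{nt}}
\newcommand{\ct}{\textup{ct}}

\begin{document}
\title[Automorphisms of Enriques surfaces]{Numerically trivial automorphisms of Enriques surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
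We give a short proof of the bounds on the groups of cohomologically and numerically trivial automorphisms of an Enriques surface, including the corrections needed in characteristic $2$. The proof uses one genus one fibration, chosen so that its half-fibers have few components.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an Enriques surface over an algebraically closed field $\Bbbk$ of characteristic $p\ge0$. Denote by $\Aut_{\ct}(S)$ and $\Aut_{\nt}(S)$ the kernels of the actions of $\Aut(S)$ on $\Pic(S)$ and on $\Num(S)=\Pic(S)/(K_S)$. Their elements are called \emph{cohomologically trivial} and \emph{numerically trivial}. The following result is due to Mukai and Namikawa \cite{MN}, \cite{Mukai}.

\begin{theorem}\label{MN}
If $\Bbbk=\bbC$, then $\Aut_{\ct}(S)$ has order at most $2$, and $\Aut_{\nt}(S)$ is cyclic of order dividing $4$.
\end{theorem}

The main theorem of \cite{D} asserts this in every characteristic. \emph{As stated, that assertion is false for $p=2$.} In this characteristic $S$ is either classical ($K_S\neq0$), a $\bmu_2$-surface, or an $\balpha_2$-surface. Katsura, Kond\={o} and Martin \cite[Theorems 1.3, 1.4]{KKM} constructed classical surfaces with $\Aut_{\nt}(S)\cong(\bbZ/2\bbZ)^2$, and $\balpha_2$-surfaces on which $\Aut_{\ct}(S)$ is the quaternion group $Q_8$ or is cyclic of order $5$, $7$ or $11$. So cyclicity fails for classical surfaces, and every part of Theorem \ref{MN} fails for $\balpha_2$-surfaces. We prove all that remains, together with the appropriate substitutes.

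\begin{theorem}\label{main}
Let $S$ be an Enriques surface that is not an $\balpha_2$-surface. Then $\Aut_{\ct}(S)$ has order at most $2$. Moreover:
\begin{itemize}
\item[(i)] if $p\ne2$, then $\Aut_{\nt}(S)$ is cyclic of order dividing $4$;
\item[(ii)] if $S$ is a $\bmu_2$-surface, then $\Aut_{\nt}(S)$ has order at most $2$;
\item[(iii)] if $p=2$ and $S$ is classical, then $\Aut_{\nt}(S)$ embeds in $(\bbZ/2\bbZ)^2$.
\end{itemize}
\end{theorem}

In the last section the same method yields the possible groups for $\balpha_2$-surfaces, apart from one surface whose group we only quote.

These statements are known. The corrected theorem is due to Dolgachev and Martin \cite{DM}, with the remaining cases settled in \cite{KKM}, \cite{DM2}, \cite{KS}; see also \cite[\S8.2]{DK}. The proof in \cite{DM} uses bielliptic maps onto quartic del Pezzo surfaces and the automorphism groups of those surfaces. It also uses the existence of three half-fibers with pairwise intersection number $1$, which rests on the classification of extra special surfaces \cite{CD}, \cite{MMV1}. We need none of this, nor the list of extremal fibrations, a Lefschetz formula, the K3-cover, or a lifting to characteristic $0$.

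Our argument runs as follows. If two half-fibers have intersection number $1$, then the half-fibers of one of the two fibrations span a root lattice of rank at most $4$. For this fibration no translation is numerically trivial, and a numerically trivial automorphism preserving the half-fibers acts trivially on the base. So a subgroup of index at most $2$ in $\Aut_{\nt}(S)$ embeds in the automorphism group of an elliptic curve.

The use of points of degree two on the generic fiber comes from \cite{D}. Numerically trivial automorphisms were studied through their action on the jacobian fibration in \cite{DM2}. Lemmas \ref{pair} and \ref{light} are known, and we include short proofs. The new step is the choice of the fibration and its use in Section \ref{sec:action}.

\section{Generalities}

Put $G=\Aut_{\nt}(S)$ and $G_{\ct}=\Aut_{\ct}(S)$. We use the following standard facts.

\smallskip
(a) $\Num(S)\cong U\oplus E_8$ is even and unimodular of signature $(1,9)$. An irreducible curve of negative square is a $(-2)$-curve, and $G$ preserves every such curve. For $g\in G$ and $D\in\Pic(S)$ we have $g^*D-D\in\{0,K_S\}$, so $g^2\in G_{\ct}$.

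\smallskip
(b) Nef primitive isotropic classes exist, and they are exactly the classes of half-fibers of genus one fibrations $\phi:S\to\bbP^1$. If $K_S\ne0$, then $\phi$ has two half-fibers $F$ and $F'\sim F+K_S$; otherwise it has one. We call the non-multiple fibers \emph{simple}. A half-fiber is
\begin{itemize}
\item smooth or multiplicative, if $p\ne2$;
\item smooth ordinary or multiplicative, on a $\bmu_2$-surface;
\item smooth ordinary or additive, if $p=2$ and $S$ is classical;
\item smooth supersingular or additive, on an $\balpha_2$-surface.
\end{itemize}
See \cite[Corollary 2.2.9, Theorem 4.10.3]{CDL}. A quasi-elliptic fibration occurs only for $p=2$, and all its fibers are additive.

\smallskip
(c) If $\phi$ is elliptic, then the Euler characteristics of its fibers add up to at most $12$. Its jacobian fibration $J\to\bbP^1$ is a rational elliptic surface with the same fiber types (\cite[Proposition 4.10.1]{CDL}, \cite[Theorem 6.6]{LLR}). So $J$ has an equation
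\begin{equation}\label{W}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Bbbk[t],\ \deg a_i\le i.
\end{equation}
Let $p=2$, and view $a_1$ as a linear form on $\bbP^1$. It is identically zero exactly when the $j$-invariant is $0$, and it vanishes exactly under the additive and the supersingular fibers of $J$. The same holds for the fibers and half-fibers of $\phi$, because a smooth one is isogenous to the corresponding fiber $J_t$. (Resolve the dominant rational map $S\dashrightarrow J$, $x\mapsto 2x-D$, where $D$ has relative degree $2$. The exceptional curves are rational and cannot dominate $J_t$.)

\smallskip
(d) An automorphism $a\ne1$ of an elliptic curve fixing the origin has order $2,3,4$ or $6$, and $\deg(1-a)$ is $4,3,2$ or $1$, respectively. The only involution is $-1$. A $2$-group of such automorphisms is cyclic of order at most $4$ if $p\neq2$. If $p=2$, the whole group is $\{\pm1\}$ for $j\ne0$ and $Q_8\rtimes\bbZ/3\bbZ$ for $j=0$ \cite[III.10, Appendix A]{Silverman}.

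\smallskip
(e) A finite group of order prime to $p$ that fixes a point of $S$ acts linearly in suitable formal coordinates. In particular it acts faithfully on the tangent space.

\smallskip
For a fibration $\phi$ with half-fiber $F$, identify $F^\perp/\bbZ F$ with $E_8$. The components of the reducible fibers span a sublattice $\Phi\subset E_8$, the orthogonal sum of the root lattices of these fibers. Write $\Phi=\Phi_s\oplus\Phi_h$, where the summands come from the simple fibers and from the half-fibers. We call $\phi$ \emph{light} if $\operatorname{rank}\Phi_h\le4$.

We call $S$ \emph{extra $\tilde E_8$-special} if it has a half-fiber $F$ of type $\tilde E_8$ and a $(-2)$-curve $R$ with $R\cdot F=1$. The next lemma is a form of \cite[Theorem 3.4.1]{CD}.

\begin{lemma}\label{pair}
If $S$ is not extra $\tilde E_8$-special, then it has half-fibers $F_1,F_2$ with $F_1\cdot F_2=1$.
\end{lemma}

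\begin{proof}
Fix a half-fiber $F$. The set $I=\{e\in\Num(S):e^2=0,\ e\cdot F=1\}$ is non-empty and lies in the closure of the positive cone. Suppose that no element of $I$ is nef. Each $e\in I$ then has $e\cdot R<0$ for some $(-2)$-curve $R$, and the reflection $s_R(e)=e+(e\cdot R)R$ has smaller degree with respect to a fixed ample class. If $R\cdot F=0$, then $s_R(e)\in I$. If $R\cdot F>0$, then
\[
0\le s_R(e)\cdot F=1+(e\cdot R)(R\cdot F)
\]
forces $R\cdot F=1$, $s_R(e)=F$ and $e=F+R$. In particular, an element $e\in I$ of least degree has the form $F+R$.

Let $\Lambda\subset F^\perp$ be spanned by the $(-2)$-curves orthogonal to $F$, and suppose $\Lambda\ne F^\perp$. The classes $F+\alpha$, with $\alpha$ a root of $\langle F,e\rangle^\perp\cong E_8$, generate $F^\perp$. So for some $\alpha$ the class $e+F+\alpha$ lies in
\[
I'=\{e'\in I: e'\cdot e=1,\ e'-e\notin\Lambda\}.
\]
Take $e'\in I'$ of least degree, and a $(-2)$-curve $R'$ with $e'\cdot R'<0$. If $R'\cdot F>0$, then $e'=F+R'$ with $R'\ne R$, so $e'\cdot e=2+R\cdot R'\ge2$, which is false. Hence $R'\in\Lambda$ and $R'\cdot e\ge0$. Then $e''=s_{R'}(e')\in I$ satisfies $e''-e\notin\Lambda$ and $e''\cdot e\le1$. Since $e''\ne e$, we have $e''\cdot e>0$. Thus $e''\in I'$, contradicting minimality.

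So $\Lambda=F^\perp$. Then $\Phi=E_8$, and the only reducible fiber has type $\tilde E_8$. It is a double fiber because $F\in\Lambda$. Hence $S$ is extra $\tilde E_8$-special.
\end{proof}

For the following lemma compare \cite[Lemma 3.5]{DM} and \cite[\S2]{MMV2}.

\begin{lemma}\label{light}
Half-fibers $F_1,F_2$ with $F_1\cdot F_2=1$ have no common component, and one of the fibrations $|2F_1|$, $|2F_2|$ is light.
\end{lemma}

\begin{proof}
The common part $D$ of $F_1$ and $F_2$ lies in $\langle F_1,F_2\rangle^\perp\cong E_8$. We have $0\le(F_1-D)\cdot(F_2-D)=1+D^2$, so $D=0$. This applies to each choice of half-fibers of the two fibrations. In each of these half-fibers, all components but one lie in $\langle F_1,F_2\rangle^\perp$. Distinct irreducible curves in a negative definite lattice are linearly independent. So the ranks of the two lattices $\Phi_h$ add up to at most $8$.
\end{proof}

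\section{The action on a light fibration}\label{sec:action}

Given a fibration $\phi$ with half-fiber $F$, let $N\subset G$ be the subgroup acting trivially on the base. Let $S_\eta$ be the generic fiber, a curve over $L=\Bbbk(t)$. Its smooth locus is a torsor under $J_\eta=\Pic^0_{S_\eta/L}$. We call the action of $g\in N$ on $J_\eta$ its \emph{linear part}. If the linear part is trivial, then $g$ is the translation by a point of $J_\eta(L)$.

The group $\Pic(S_\eta)$ is the quotient of $\Pic(S)$ by the vertical classes, among which is $K_S$. So $N$ acts trivially on it. A divisor $D$ has degree $2D\cdot F$ on $S_\eta$. Hence all degrees on $S_\eta$ are even, and degree $2$ occurs. Since the Brauer group of $L$ vanishes by Tsen's theorem,
\begin{equation}\label{MW}
J_\eta(L)=\Pic^0(S_\eta)=E_8/\Phi.
\end{equation}

\begin{lemma}\label{N}
Assume that $\phi$ is light or has a half-fiber of type $\tilde E_8$, and that $N\ne1$. Then $\phi$ is elliptic, and taking linear parts identifies $N$ with a $2$-subgroup of $\Aut(J_\eta)$. In particular $-1\in N$.
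\end{lemma}

\begin{proof}
Let $g\in N$ be the translation by $b\in J_\eta(L)$. We claim that $b=0$. For a half-fiber of type $\tilde E_8$ this follows from \eqref{MW}, so let $\phi$ be light. Since $g$ fixes a class of degree $2$, we have $2b=0$. Represent $b$ by a divisor $D$ on $S$.

Over the completed local ring of the base at a simple fiber, choose a section $s$. There $g(s)-s\sim D+Z$ with $Z$ supported on the fiber. The sections $s$ and $g(s)$ meet the same component, so $D+Z$ is orthogonal to all components of this fiber. After such corrections the class of $D$ in $E_8$ is orthogonal to $\Phi_s$. As $2D\in\Phi$, we get $2D\in\Phi_h$.

Changing $D$ by an element of $\Phi_h$, we may assume that $2D$ is a sum of distinct simple roots of $\Phi_h$. If these roots form a graph with $c$ connected components, then $4D^2=-2c$, so $4$ divides $c$. But the Dynkin diagram of $\Phi_h$ has at most four vertices and at most two connected components, so $c\le3$. Thus $c=0$ and $b=0$.

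So every $g\ne1$ in $N$ has linear part $a\ne1$. Its fixed scheme on the smooth locus of $S_\eta$ is a divisor of degree $\deg(1-a)$, which must be even. In the quasi-elliptic case this locus is geometrically an affine line and the degree is $1$. So $\phi$ is elliptic, and $a$ has order $2$ or $4$ by (d).
\end{proof}

\begin{lemma}\label{star}
If $\phi$ is light and $N\ne1$, then $\phi$ has a simple fiber of type $\tilde D_n$ or $\tilde E_n$. If $p=2$, its type is $\tilde E_7$, $\tilde D_8$ or $\tilde E_8$. If $p=2$ and $j=0$, its type is $\tilde E_8$.
\end{lemma}

\begin{proof}
The element $-1\in N$ acts trivially on $J_\eta(L)$, so $E_8/\Phi$ consists of $2$-torsion points of an elliptic curve. Hence $\Phi$ has rank $8$, and its discriminant group has order $|E_8/\Phi|^2\le16$ and exponent dividing $4$. If all summands of $\Phi$ were of type $A$, they would be $A_1$ or $A_3$, and the order would be at least $64$. So there is a fiber of type $\tilde D_n$ or $\tilde E_n$. For $p\ne2$ it is simple by (b).

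For $p=2$ we have $|E_8/\Phi|\le2$, so $\Phi$ is $E_7\oplus A_1$, $D_8$ or $E_8$. The large fiber is simple because $\phi$ is light. If also $j=0$, there is no point of order $2$, and $\Phi=E_8$.
\end{proof}

\emph{Until the end of Section \ref{sec:nt}, we assume that $S$ is not extra $\tilde E_8$-special.} Fix half-fibers with $F_1\cdot F_2=1$ such that the fibration $\phi$ given by $|2F_1|$ is light.

The curves $F_1$ and $F_2$ meet in a single point $P$, which is smooth on both. Let $B$ be the component of $F_2$ through $P$; the other components are vertical for $\phi$. Let $B^\circ\subset B$ be the set of points at which $F_2$ is smooth. With origin $P$, it is an elliptic curve, $\bbG_m$ or $\bbG_a$, the last only for $p=2$. An element of $G$ preserving $F_1$ and $F_2$ acts on $B^\circ$ by a group automorphism.

\begin{lemma}\label{B}
If $g\in G$ preserves $F_1$ and $F_2$ and acts on $B^\circ$ as $\pm1$, then $g\in N$.
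\end{lemma}

\begin{proof}
Since $B$ dominates the base, it suffices to show that $\phi|_{B^\circ}$ is invariant under $-1$. For $\bbG_a$ we have $-1=1$. Otherwise view $\phi|_B$ as a function with polar divisor $2P$. On an elliptic curve such a function is even. On $\bbG_m$ it has the same value at $0$ and $\infty$, because $F_2\setminus B^\circ$ is connected and lies in a fiber. So it has the form $c+c'z/(z-1)^2$, which is invariant under $z\mapsto1/z$.
\end{proof}

\begin{proposition}\label{key}
If $S$ is not an $\balpha_2$-surface, then $N$ is the stabilizer of $F_1$ in $G$. Hence $G_{\ct}\subset N$ and $[G:N]\le2$, and $G=N$ if $K_S=0$.
\end{proposition}

\begin{proof}
Let $g\in G$ preserve $F_1$. If $K_S\ne0$ and $N\ne1$, then $g$ preserves $F_1$, $F_1'$ and the reducible simple fiber of Lemma \ref{star}. So it fixes three points of the base, and $g\in N$. We may therefore assume that $K_S=0$ or $N=1$.

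Suppose first that $g$ preserves $F_2$, and let $a$ be its action on $B^\circ$. If $K_S\ne0$, then $a$ also fixes the point $P'=F_1'\cap F_2\in B^\circ$, and $P'\neq P$. By Lemma \ref{B} it is enough to show $a=\pm1$. This is automatic if $B^\circ$ is $\bbG_m$, or an ordinary elliptic curve with $p=2$. If $B^\circ=\bbG_a$, then $S$ is classical and $a(P')=P'$ gives $a=1$. In the remaining case $p\ne2$, $N=1$, and $B$ is elliptic. As $2P'\sim2P$, the fixed point $P'$ has order $2$, so $a^2=\pm1$ by (d). Lemma \ref{B} gives $g^2\in N=1$, whence $a=\pm1$.

Suppose next that $g$ interchanges $F_2$ and $F_2'$. Then $K_S\neq0$, and $g^2\in N=1$ by the previous case. Choose a rational function $x$ with divisor $F_1-F_1'+F_2-F_2'$. The function $x\cdot g^*x$ is $g$-invariant and has divisor $2F_1-2F_1'$. It is therefore a coordinate on the base, and $g\in N$.
\end{proof}

\section{Cohomologically trivial automorphisms}

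In this section and the next, $S$ is not an $\balpha_2$-surface.

\begin{lemma}\label{two}
If $p=2$ and $N\ne1$, then $j\ne0$ and $N=\{\pm1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{star}, $\phi$ has a simple fiber of Euler characteristic at least $9$. Since $9+2+2>12$, it cannot have two additive half-fibers. By (b), some half-fiber is multiplicative or ordinary. So $j\ne0$ by (c), and we apply (d).
\end{proof}

\begin{theorem}\label{ct}
The group $G_{\ct}$ has order at most $2$.
\end{theorem}

\begin{proof}
We know that $G_{\ct}\subset N$, so Lemma \ref{two} settles the case $p=2$. For $p\ne2$ the group $N$ is cyclic of order dividing $4$. Suppose that $g\in G_{\ct}$ has order $4$.

By Tsen's theorem, the quotient of $S_\eta$ by $g^2$ is a double cover $q:S_\eta\to\bbP^1_L$. Let $D$ be the closure in $S$ of the fiber of $q$ over an $L$-point. Since $g$ is cohomologically trivial, it acts on the projective space $|D|$ over $\Bbbk$, and so it fixes some member. This member cuts out on $S_\eta$ the fiber of $q$ over an $L$-point $z$. Thus $z$ is fixed by the involution $\bar g$ that $g$ induces on $\bbP^1_L$.

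The fixed schemes of $g$ and $\bar g$ are both \'etale of degree $2$ over $L$. The first consists of ramification points of $q$, so it maps isomorphically onto the second. Hence $z$ lifts to an $L$-point of $S_\eta$. This is impossible, as all degrees on $S_\eta$ are even.
\end{proof}

\section{Numerically trivial automorphisms}\label{sec:nt}

\begin{proof}[Proof of Theorem \ref{main} when $S$ is not extra $\tilde E_8$-special]
The bound on $G_{\ct}$ is Theorem \ref{ct}. If $N=1$, then $|G|\le2$ by Proposition \ref{key}. So assume $N\ne1$.

(i) The group $G$ is a finite $2$-group. The fiber of Lemma \ref{star} has a component $R$ that meets other components in three distinct points, so $G$ fixes $R$ pointwise. By (e), $G$ acts faithfully on the normal line at a point of $R$, and hence it is cyclic. The square of a generator lies in $G_{\ct}$, so $|G|\le4$.

(ii) Here $G=N=\{\pm1\}$ by Proposition \ref{key} and Lemma \ref{two}.

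(iii) The same two results give $|G|\le4$. Suppose that $g\in G$ has order $4$. It induces an automorphism of $J$ that preserves the zero section and has square $-1$. Put the fiber of Lemma \ref{star} at $t=\infty$. Then $g$ acts on the base by $t\mapsto t+b$.

In \eqref{W} the form $a_1$ is non-zero and vanishes at $\infty$, so we may take $a_1=1$. The discriminant at $\infty$ is then the value of $a_3^4$ there, so $\deg a_3\le2$. Substituting $x+a_3$ for $x$ and translating $y$, we get
\[
y^2+xy=x^3+\gamma(t)x^2+\delta(t),\qquad \gamma=a_2+a_3,\quad\deg\gamma\le2.
\]
An isomorphism between two equations of this shape has the form $(x,y)\mapsto(x,y+hx)$. For the one induced by $g$ we have $h^2+h=\gamma(t+b)+\gamma(t)\in\Bbbk$, so $h\in\Bbbk$. Then $(t,x,y)\mapsto(t+b,x,y+hx)$ has square $1$, a contradiction.
\end{proof}

\section{Extra special Enriques surfaces}

By (b), an extra $\tilde E_8$-special surface lives in characteristic $2$ and is classical or an $\balpha_2$-surface. So the next proposition completes the proof of Theorem \ref{main}.

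\begin{proposition}\label{E8}
If $S$ is classical and has a half-fiber $F$ of type $\tilde E_8$, then $|G|\le2$.
\end{proposition}

\begin{proof}
The other half-fiber $F'$ of the fibration $\phi$ is irreducible, so $G$ preserves both $F$ and $F'$.

Suppose that $\phi$ is quasi-elliptic. Then $N=1$ by Lemma \ref{N}, and $F'$ is cuspidal. The bundle $\calO_{F'}(F')$ is non-trivial, since $h^1(\calO_S)=0$ and $h^0(\calO_S(F'))=1$. Each $g\in G$ fixes this element of $\Pic^0(F')\cong\bbG_a$, and hence acts on the smooth locus of $F'$ by a translation. So $g^2$ is the identity on $F'$, and therefore on the tangent space of $S$ at the cusp. A function $t$ with divisor $2F'-2F$ satisfies $g^*t=\lambda t$. Its leading term at the cusp shows that $\lambda^2=1$, that is, $\lambda=1$. Thus $G=N=1$.

Suppose that $\phi$ is elliptic, with $F$ over $t=\infty$. By Tate's algorithm we can arrange that $a_1,a_2,a_3,a_4,a_6$, viewed as forms, vanish at $\infty$ to orders at least $1,2,3,4$ and exactly $5$. So $J$ is given by
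\begin{equation}\label{II}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+t,\qquad a_i\in\Bbbk.
\end{equation}
If $a_1=0$, all fibers with $t\ne\infty$ are smooth and supersingular, which (b) forbids for $F'$. So $a_1\neq0$ and $j\ne0$. The partial derivatives $a_1x+a_3$ and $a_1y+x^2+a_4$ have exactly one common zero, so there is exactly one more singular fiber. It is multiplicative, hence simple. Thus $G$ fixes three points of the base, and $G=N\subset\{\pm1\}$ by Lemma \ref{N}.
\end{proof}

\section{$\balpha_2$-surfaces}

This section is not needed for Theorem \ref{main}. Let $S$ be an $\balpha_2$-surface that is not extra $\tilde E_8$-special, and choose $F_1,F_2,\phi$ as in Section \ref{sec:action}. The group $G=G_{\ct}$ preserves $F_1$ and $F_2$. It is finite, since it fixes an ample class and $\Aut(S)$ is discrete.

\begin{lemma}\label{odd}
An element $g\in G$ of odd order has order $1,3,5$ or $7$. If $F_1$ is smooth, then $g^3=1$.
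\end{lemma}

\begin{proof}
Write $F=F_1$. We have $\calO_F(F)\cong\omega_F\cong\calO_F$. So $\calO_{2F}(F)$ is a $g$-invariant element of
\[
\ker\bigl(\Pic(2F)\to\Pic(F)\bigr)=H^1(F,\calO_F(-F))\cong\Bbbk.
\]
This element is non-zero. Indeed, $h^1(\calO_S(-F))=h^1(\calO_S(F))=0$ by duality and Riemann--Roch, so each section of $\calO_{2F}(F)$ lifts to $S$ and vanishes on $F$. Hence $g$ acts trivially on this cohomology group, and on its dual $H^0(\calO_F(K_S+2F))$.

At a fixed point of $g$ on $F$, choose formal coordinates $x,y$ and an equation of $F$ that $g^*$ multiplies by $\lambda,\mu$ and $\nu$. The trivial action just found means that
\[
\lambda\mu=\nu^2.
\]
By (e), the order of $g$ is that of the pair $(\lambda,\mu)$. Since $\phi$ is light, (b) leaves five cases.
\begin{itemize}
\item $F$ smooth. At $P$ we have $\lambda^3=1$ by (d), and $\nu=\mu$. So $\mu=\lambda$ and $g^3=1$.
\item Type II. At the cusp $\nu=\mu^2=\lambda^3$. So $\lambda=\mu^3$ and $\mu^7=1$.
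\item Type III. At the point of tangency $\mu=\lambda^2$ and $\nu=\lambda^4$. So $\lambda^5=1$.
\item Type IV. At the triple point $\mu=\lambda$ and $\nu=\lambda^3$. So $\lambda^4=1$ and $g=1$.
\item Type $\tilde D_4$. The central component is fixed pointwise, and at a general point of it $\lambda=1$ and $\nu=\mu^2$. So $\mu^3=1$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{alpha}
If $S$ is an $\balpha_2$-surface that is not extra $\tilde E_8$-special, then $G$ is cyclic of order $1,2,3,5$ or $7$, or $G\cong Q_8$.
\end{theorem}

\begin{proof}
An involution in $G$ acts on $B^\circ$ as $\pm1$, so it lies in $N$ by Lemma \ref{B}. If $N=1$, then $G$ has odd order and acts faithfully on $\bbP^1$ with a fixed point. So it is cyclic, and Lemma \ref{odd} applies.

Let $N\ne1$. The linear form $a_1$ vanishes under $F_1$ and under the simple fiber of Lemma \ref{star}. So $j=0$, this fiber has type $\tilde E_8$, and $J$ is given by \eqref{II} with $a_1=0$. In particular $F_1$ is smooth.

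The group $G/N$ fixes two points of the base, so it has odd order. An element $g\in G$ of odd order satisfies $g^3=1$ and fixes the component of multiplicity $6$ pointwise. If $\mu$ is its eigenvalue normal to that component, it multiplies a coordinate on the base by $\mu^6=1$. Hence $G=N\subset Q_8$.

It remains to show that $N=Q_8$ if $N$ contains an element $a$ of order $4$. The $24$ automorphisms of the constant curve $y^2+a_3y=x^3+a_2x^2+a_4x$ preserve \eqref{II}, so all automorphisms of $J_\eta$ are defined over $L$. Such an automorphism is the linear part of an automorphism of $S_\eta$ exactly when it fixes the class $\xi\in H^1(L,J_\eta)$ of this torsor. Thus $(1-a)\xi=0$.

Let $a'$ be any element of order $4$ in $Q_8$. The isogenies $1-a$ and $1-a'$ have degree $2$, so both have the kernel of Frobenius as their kernel. Hence $1-a'=u(1-a)$ for an automorphism $u$, and $(1-a')\xi=0$. The resulting automorphism of $S_\eta$ extends to $S$ and preserves each component of the fiber of type $\tilde E_8$. These components span $F_1^\perp\otimes\bbQ$, and an isometry that is the identity on this hyperplane is the identity. So $a'\in N$.
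\end{proof}

\begin{remark}
There is a unique extra $\tilde E_8$-special $\balpha_2$-surface, and its automorphism group is $\bbZ/11\bbZ$ (\cite[Theorem 1.3]{KKM}, \cite[Theorem 1.3]{KS}). We do not reprove this. All the groups allowed for $\Aut_{\nt}(S)$ by Theorems \ref{main} and \ref{alpha} occur \cite[Corollary 1.5]{KS}.
\end{remark}

\end{document}
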